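\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Commuting families: a short proof]{A SHORT PROOF OF THE FIXED POINT
THEOREM FOR COMMUTING FAMILIES OF RELATIONAL HOMOMORPHISMS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.A.~Khamsi and M.~Pouzet proved that, in a reflexive and involutive binary
relational system with a compact and normal structure, the common fixed points
of a commuting family of endomorphisms form a nonempty one-local retract. Their
proof goes through an intersection theorem in the style of J.B.~Baillon. We
give a direct proof. Well-order the family and apply to each point the first
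map which moves it. The resulting map need not be an endomorphism, but
W.A.~Kirk's argument for a single map still gives it a fixed point. The
intersection theorem is no longer needed, and it can be proved in the same way.
\end{abstract}

\maketitle

\noindent AMS subject classification (2020). Primary: 47H10, 54H25.
Secondary: 06A06, 08A02, 47H09.

\noindent Key words: Common fixed point, commuting maps, relational system,
normal structure, one-local retract, non-expansive map.

\section{Introduction}

Several classical fixed point theorems come in two versions, one for a single
map and one for a commuting family. For order-preserving maps on a complete
lattice, both are due to A.~Tarski (\cite{tarski}, 1955). For non-expansive
maps, the second version has required much more effort than the first.
W.A.~Kirk (\cite{kirk}, 1965) showed that \emph{a non-expansive self-map of a
nonempty weakly compact convex set with normal structure has a fixed point};
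arbitrary commuting families were reached by T.C.~Lim (\cite{lim}, 1974). The
theorem of R.~Sine and P.M.~Soardi (\cite{sine}, \cite{soardi}, 1979) on
bounded hyperconvex spaces was extended to commuting families by J.B.~Baillon
(\cite{baillon}, 1988), and J.P.~Penot's metric form of Kirk's theorem
(\cite{penot}, 1979) by M.A.~Khamsi (\cite{khamsi}, 1996).

Khamsi and M.~Pouzet (\cite{KP}, 2018, Theorem 3.6) unified these results:
\emph{in a reflexive and involutive binary relational system with a compact and
normal structure, the common fixed points of any commuting family of
endomorphisms form a nonempty one-local retract}. They first treat one map. To
pass to finitely many, they show that one-local retracts inherit the compact
and normal structure and that being a one-local retract is transitive. To pass
to infinitely many, they prove that \emph{a down-directed intersection of
one-local retracts is a one-local retract} (\cite{KP}, Theorem 3.5). This is
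the hard step. It needs a reduction to chains, a transfinite induction and,
following Baillon, an analysis of the radii of a minimal transfinite sequence
of sets, one in each retract. The later treatments known to us
(\cite{DMPT}, \cite{EJS}, \cite{kabil-pouzet}) rely on the same route.

In this paper we show that none of these passages is necessary, because the
whole family can be replaced by one map. Well-order the family and set
\[
Tx:=f(x),\quad\text{where $f$ is the first member of the family such that }
f(x)\neq x,
\]
and $Tx:=x$ if there is no such member. The fixed points of $T$ are exactly the
common fixed points of the family. By commutativity, the pair $(Tx,Ty)$ is
always the image under an endomorphism of one of the pairs $(x,y)$, $(x,Ty)$,
$(Tx,y)$, and this is enough to run Kirk's argument on a minimal invariant set.
The proof involves no induction and no subsystem. The only outside results it
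uses are Zorn's lemma and the well-ordering theorem.

Four sections follow. Section 2 gives the definitions and the fixed point
result for one map (Proposition \ref{prop:one}). Section 3 completes the proof
of the theorem of Khamsi and Pouzet (Theorem \ref{thm:main}). The last two
sections are complements. In Section 4, another choice of $T$ yields their
intersection theorem (Theorem \ref{thm:inter}). Section 5 contains an example,
a remark on the hypotheses and bibliographical comments.

\section{Basic definitions and a fixed point result}

\subsection{Binary relations and balls}

The terminology is essentially that of \cite{KP}. A \emph{binary relational
system} is a pair $\E:=(E,\mathcal E)$, where $E$ is a nonempty set and
$\mathcal E$ is a set of subsets of $E\times E$. It is \emph{reflexive} if
$(x,x)\in r$ for all $x\in E$ and $r\in\mathcal E$. It is \emph{involutive} if
$r^{-1}:=\{(y,x):(x,y)\in r\}$ belongs to $\mathcal E$ whenever $r$ does. An
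\emph{endomorphism} is a map $f:E\rightarrow E$ such that $(x,y)\in r$ implies
$(f(x),f(y))\in r$, for every $r\in\mathcal E$. A self-map $f$ of $E$
\emph{preserves} a subset $A$ if $f(A)\subseteq A$. We write $\Fix(f)$ for the
set of fixed points of $f$, and $\Fix(\mathcal F)$ for the set of common fixed
points of a family $\mathcal F$.

The \emph{balls} of $\E$ are the sets $B(x,r):=\{y\in E:(x,y)\in r\}$, with
\emph{center} $x\in E$ and $r\in\mathcal E$. We call a set \emph{admissible} if
it is nonempty and is an intersection of balls; this includes $E$, the
intersection of the empty family. The \emph{radius} and the \emph{diameter} of
a subset $A$ are
\begin{align*}
r_{\E}(A)&:=\{r\in\mathcal E: A\subseteq B(x,r)\text{ for some }x\in A\},\\
\delta_{\E}(A)&:=\{r\in\mathcal E: A\subseteq B(x,r)\text{ for all }x\in A\},
\end{align*}
and $A$ is \emph{equally centered} if they coincide. Clearly
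$\delta_{\E}(A)\subseteq r_{\E}(A)$ when $A$ is nonempty.

\subsection{Compact and normal structure}

\begin{definition}
The system $\E$ has a \emph{compact structure} if a family of balls has a
common point as soon as each of its finite subfamilies has one. It has a
\emph{normal structure} if every equally centered intersection of balls is a
singleton.
\end{definition}

\begin{definition}
A map $T:E\rightarrow E$ is a \emph{weak endomorphism} if, for all $x,y\in E$
and $r\in\mathcal E$,
\begin{equation}\label{eq:weak}
(x,y),\ (x,Ty),\ (Tx,y)\in r\ \Longrightarrow\ (Tx,Ty)\in r.
\end{equation}
\end{definition}

If $Tx=x$ or $Ty=y$ then (\ref{eq:weak}) is automatic, since its conclusion is
one of its hypotheses.

\begin{proposition}\label{prop:one}
Let $\E$ be reflexive and involutive, with a compact and normal structure, and
let $T$ be a weak endomorphism. Then every admissible set preserved by $T$
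contains a fixed point of $T$.
\end{proposition}

\begin{proof}
The intersection of a nonempty chain of admissible sets is the intersection of
all balls containing some member of the chain. Finitely many of these balls
contain a common member of the chain, so this intersection is nonempty by
compactness. Hence, by Zorn's lemma, the given set contains a minimal
admissible set $A$ preserved by $T$. It suffices to show that
$r_{\E}(A)\subseteq\delta_{\E}(A)$. Indeed, $A$ is then a singleton by
normality, and its element is fixed by $T$.

Let $r\in r_{\E}(A)$. The set
\[
C:=\{x\in A: A\subseteq B(x,r)\}=A\cap\bigcap_{a\in A}B(a,r^{-1})
\]
is nonempty, hence admissible since $\E$ is involutive.

Let $x\in C$ and $A':=A\cap B(Tx,r)$. By reflexivity $Tx\in A'$, so $A'$ is
admissible. Let $y\in A'$. Then $(Tx,y)\in r$; also $(x,y),(x,Ty)\in r$,
because $y$ and $Ty$ lie in $A\subseteq B(x,r)$. By (\ref{eq:weak}),
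$Ty\in A'$. Thus $T$ preserves $A'$, and $A'=A$ by minimality. This says that
$Tx\in C$.

Thus $T$ preserves $C$, and $C=A$ by minimality. This says that
$r\in\delta_{\E}(A)$.
\end{proof}

\section{One-local retracts and common fixed points}

Let $X\subseteq Y\subseteq E$. A \emph{retraction} of $Y$ onto $X$ is a map
$g:Y\rightarrow X$ which is the identity on $X$ and such that $(x,y)\in r$
implies $(g(x),g(y))\in r$, for all $x,y\in Y$ and $r\in\mathcal E$. The set
$X$ (or the restriction of $\E$ to $X$) is a \emph{one-local retract} of $\E$
if, for every $x\in E\setminus X$, there is a retraction of $X\cup\{x\}$ onto
$X$.

\begin{lemma}\label{lem:retract}
Let $\E$ and $T$ be as in Proposition \ref{prop:one}. If $T$ preserves every
ball centered in $\Fix(T)$, then $\Fix(T)$ is a nonempty one-local retract of
$\E$.
\end{lemma}

\begin{proof}
Set $X:=\Fix(T)$ and let $x\in E$. The intersection of the balls which are
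centered in $X$ and contain $x$ is admissible and preserved by $T$. By
Proposition \ref{prop:one} it contains some $x'\in X$; in particular
$X\neq\emptyset$. For $u\in X$ and $r\in\mathcal E$, $(u,x)\in r$ implies
$(u,x')\in r$ by the choice of $x'$. Applying this to $r^{-1}$, we see that
$(x,u)\in r$ implies $(x',u)\in r$. Finally $(x',x')\in r$ by reflexivity. So,
if $x\notin X$, sending $x$ to $x'$ defines a retraction of $X\cup\{x\}$ onto
$X$.
\end{proof}

\begin{theorem}[Khamsi and Pouzet]\label{thm:main}
Let $\E$ be a reflexive and involutive binary relational system with a compact
and normal structure, and let $\mathcal F$ be a commuting family of
endomorphisms of $\E$. Then $\Fix(\mathcal F)$ is nonempty and is a one-local
retract of $\E$.
\end{theorem}

\begin{proof}
Well-order $\mathcal F$. For $x\notin\Fix(\mathcal F)$, let $f_x$ be the first
member of $\mathcal F$ which does not fix $x$, and set $Tx:=f_x(x)$. For
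$x\in\Fix(\mathcal F)$, set $Tx:=x$. Then $\Fix(T)=\Fix(\mathcal F)$. A ball
centered in this set is preserved by every member of $\mathcal F$, hence by
$T$. By Lemma \ref{lem:retract}, it only remains to check (\ref{eq:weak}) for
$x,y\notin\Fix(T)$. There are three cases.
\begin{enumerate}[(i)]
\item If $f_x=f_y$, this map sends $(x,y)$ to $(Tx,Ty)$.
\item If $f_x$ precedes $f_y$, then $f_x$ fixes $y$, so that
\[
f_x(Ty)=f_x(f_y(y))=f_y(f_x(y))=f_y(y)=Ty.
\]
Hence $f_x$ sends $(x,Ty)$ to $(Tx,Ty)$.
\item If $f_y$ precedes $f_x$, then in the same way $f_y$ fixes $Tx$, and sends
$(Tx,y)$ to $(Tx,Ty)$.
\end{enumerate}
Since $f_x$ and $f_y$ are endomorphisms, (\ref{eq:weak}) holds in each case.
\end{proof}

\section{Intersections of one-local retracts}

We have not used the intersection theorem of \cite{KP}. As it is of independent
interest, we show that it too follows from Lemma \ref{lem:retract}. A nonempty
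family of sets is \emph{down-directed} if the intersection of any two members
contains a member.

\begin{theorem}[Khamsi and Pouzet]\label{thm:inter}
Let $\E$ be reflexive and involutive, with a compact and normal structure, and
let $\mathcal D$ be a down-directed family of one-local retracts of $\E$. Then
$X:=\bigcap\mathcal D$ is a nonempty one-local retract of $\E$.
\end{theorem}

\begin{proof}
Suppose first that $\mathcal D$ is a chain. For $x\notin X$, choose
$X_x\in\mathcal D$ with $x\notin X_x$ and a retraction $g_x$ of $X_x\cup\{x\}$
onto $X_x$, and set $Tx:=g_x(x)$. For $x\in X$, set $Tx:=x$. Then $\Fix(T)=X$.
Each $g_x$ is the identity on $X$, so $T$ preserves the balls centered in $X$.
Let $x,y\notin X$. If $X_y\subseteq X_x$, then $Ty\in X_x$ and $g_x$ sends
$(x,Ty)$ to $(Tx,Ty)$. Otherwise $X_x\subseteq X_y$, and $g_y$ sends $(Tx,y)$
to $(Tx,Ty)$. Hence (\ref{eq:weak}) holds and Lemma \ref{lem:retract} applies.

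The general case follows by a standard induction on the cardinality of
$\mathcal D$. If $\mathcal D$ is finite, then $X\in\mathcal D$. If not, we use
Iwamura's lemma (\cite{iwamura}, see also \cite{markowsky}): \emph{an infinite
directed set is the union of a chain of directed subsets, each of strictly
smaller cardinality}. Write $\mathcal D=\bigcup_i\mathcal D_i$ in this way. The
sets $\bigcap\mathcal D_i$ are one-local retracts by induction, and they form a
chain whose intersection is $X$.
\end{proof}

\section{Illustrations}

\subsection{The case of metric spaces}

A nonempty bounded metric space $(E,d)$ gives a reflexive and involutive
system, whose relations are the sets $\{(x,y):d(x,y)\leq v\}$ for $v\geq 0$.
Its endomorphisms are the non-expansive maps, and Theorem \ref{thm:main}
becomes the theorem of \cite{khamsi}, which contains that of Baillon. Condition
(\ref{eq:weak}) reads
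\begin{equation}\label{eq:metric}
d(Tx,Ty)\leq\max\{d(x,y),\,d(x,Ty),\,d(Tx,y)\}.
\end{equation}

For an example, take $E:=[0,1]$ and the commuting maps $f(x):=\min\{x,1/2\}$
and $g(x):=0$, in this order. Then $Tx=0$ for $x\leq 1/2$ and $Tx=1/2$ for
$x>1/2$, so $T$ is not even continuous. Nor is it \emph{orbit-nonexpansive} in
the sense of \cite{EJS}, a condition which asks that
$d(Tx,Ty)\leq\sup_{n\geq0}d(x,T^ny)$ for all $x,y$. Indeed, for $x=1/3$ and
$y=2/3$, the left side is $1/2$ and the right side is $1/3$.

\subsection{The role of the hypotheses}

The proof of Theorem \ref{thm:main} gives slightly more than was stated.
Commutativity serves only in cases (ii) and (iii). It is enough that
$\mathcal F$ have a well-ordering in which each member preserves the set of
common fixed points of its predecessors.

Also, a common fixed point exists even if $\E$ is not reflexive. In the proof
of Proposition \ref{prop:one}, reflexivity serves only to get $(Tx,Tx)\in r$
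for $x\in C$. But $(x,x)\in r$ for $x\in C$ and, for the map $T$ of Theorem
\ref{thm:main}, $Tx$ is the image of $x$ under an endomorphism. So the
proposition still applies to this map and to the admissible set $E$.

\subsection{Bibliographical comments}

The setting and the statements of Theorems \ref{thm:main} and \ref{thm:inter}
belong to Khamsi and Pouzet \cite{KP}. The proof of Lemma \ref{lem:retract} is
their argument for one endomorphism (\cite{KP}, Lemma 3.1 and Proposition 3.4;
see \cite{khamsi} for metric spaces). Proposition \ref{prop:one} is a variant
of the argument of Kirk \cite{kirk} and Penot \cite{penot}, which is known to
survive various weakenings of non-expansiveness. Conditions involving the mixed
distances in (\ref{eq:metric}) were studied by \'Ciri\'c \cite{ciric} for
contractions and by Bogin \cite{bogin} under normal structure. The closest
result we know is the fixed point theorem of Esp\'{\i}nola, Jap\'on and Souza
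\cite{EJS} for orbit-nonexpansive maps. It covers (\ref{eq:metric}) with the
last term deleted, and the invariance of a set of the form $A\cap B(Tx,r)$ is
used in Section 4 of their paper. For commuting families they appeal to the
method of \cite{khamsi}, and the example above shows that their theorem does
not apply to our map $T$. What appears to be new here is the encoding of a
commuting family, or of a chain of one-local retracts, by a single map
satisfying (\ref{eq:weak}).

\end{document}
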